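\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\p{\partial}
\def\bp{\bar\partial}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\g{\gamma}
\def\s{\sigma}
\def\l{\lambda}
\def\e{\varepsilon}
\def\F{\mathcal F}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Infinitely many finite-gap levels]{Two-dimensional periodic operators with infinitely many finite-gap levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real analytic self-adjoint doubly periodic operators of second order which are not separable and whose Fermi curves have finite genus at infinitely many energies. Conversely, we prove that if a periodic operator with arbitrary metric, magnetic field and potential has infinitely many finite-gap levels, then its metric is a Liouville metric built from Darboux elliptic functions. All levels are finite-gap only if the metric is flat, the field vanishes and the potential is separable.
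\end{abstract}

\maketitle

\section{Introduction}

The Lam\'e operator $-d^2/dx^2+m(m+1)k^2\sn^2x$ is the classical example of a real smooth periodic operator whose Bloch functions are parametrized by an algebraic curve. The search for its two-dimensional analogues goes back to the first years of finite-gap theory. Dubrovin, Krichever and Novikov \cite{dkn} constructed two-dimensional operators for which such a parametrization exists at \emph{one} energy level, and Veselov and Novikov \cite{vn} singled out those without magnetic field.

The obvious operators with many such levels are sums of two one-dimensional finite-gap operators. Feldman, Kn\"orrer and Trubowitz \cite{fkt} proved that among real periodic operators $-\Delta+q$ there are no others whose whole Bloch variety has an algebraic parametrization: \emph{there is no two-dimensional analogue of Lam\'e's equation}. If singular or complex potentials are allowed, there are further examples, the generalized Lam\'e operators of Chalykh, Etingof and Oblomkov \cite{ceo}.

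The theorem of \cite{fkt} concerns a flat metric and zero magnetic field. We take up the question for the general self-adjoint elliptic operator of second order with smooth periodic coefficients. In isothermal coordinates, and after conjugation by a positive function, it has the form
\begin{equation}\label{H}
H=\rho^{-1}\left((i\p_1+A_1)^2+(i\p_2+A_2)^2+q\right),\qquad \p_j=\p/\p x_j .
\end{equation}
Here $\rho>0$, $A_1$, $A_2$, $q$ are real smooth functions, periodic with respect to a lattice $\Lambda\subset\R^2$. The metric is $\rho\,(dx_1^2+dx_2^2)$ and the magnetic field is $B=\p_1A_2-\p_2A_1$. We call $H$ \emph{separable} if $B=0$ and, after a rotation of coordinates, both $\rho$ and $q$ are sums of a function of $x_1$ and a function of $x_2$. It turns out that the negative answer persists if all levels are required to be finite-gap, and fails if only infinitely many are.

\begin{rem}
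We know of no earlier treatment of this question for variable metrics. The closest result is one-dimensional. Veselov \cite{ves} showed that the Darboux potentials form the most general linear family of meromorphic functions containing infinitely many finite-gap potentials.
\end{rem}

A \emph{Bloch solution} of $H\psi=E\psi$ is a nonzero solution with $\psi(x+\g)=\chi(\g)\psi(x)$ for $\g\in\Lambda$. The characters $\chi$ that occur form an analytic curve $\F_E\subset{\rm Hom}(\Lambda,\C^*)$, the \emph{Fermi curve}. By its genus we mean the genus of its normalization. Energies are always real.

Put $z=x_1+ix_2$, $w=x_1-ix_2$. Following \cite{dkn}, we call $E$ a \emph{finite-gap level} if there are a compact Riemann surface $\G$, two points $P_\pm\in\G$ with local coordinates $\l^{-1}$, and a family $\psi(x,p)$, $p\in\G$, of Bloch solutions of $H\psi=E\psi$ with the following properties.

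\smallskip
$1^0$. On $\G\setminus\{P_\pm\}$, $\psi$ is a meromorphic function with values in $C^\infty(\R^2)$ and finitely many poles.

$2^0$. The functions $e^{-\l z}\psi$ and $e^{-\l w}\psi$ are holomorphic at $P_+$ and $P_-$, respectively, and their values $c_\pm(x)$ at these points vanish nowhere on $\R^2$.

\smallskip\noindent
We allow $\G$ to have two components, with one marked point on each. The number of poles is not prescribed, so singular spectral curves are included. For $A=0$ a level is finite-gap if and only if $\F_E$ has finite genus (Lemma \ref{lm:fermi}).

\begin{thm}\label{main1}
Let $0<\kappa<k<1$ and $s_j=\sn(x_j,k)$. Let $H$ be the operator \eqref{H} with $A=0$ and
\begin{align}
\rho&=\frac{1-\kappa^2s_1^2}{1-k^2s_1^2}+\frac{1-\kappa^2s_2^2}{1-k^2s_2^2},\label{rho}\\
q&=-2\Delta\ln(1-\kappa s_1s_2)+2k^2(s_1^2+s_2^2)-1-k^2 .\label{q}
\end{align}
Then $H$ is not separable, and $\F_E$ has finite genus if and only if
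\begin{equation}\label{Em}
E=m(m+1)\,\frac{k^2(1-k^2)}{k^2-\kappa^2},\qquad m=0,1,2,\dots
\end{equation}
\end{thm}

The metric in this example is of Liouville type, and the levels form a discrete set. Our second theorem shows that both features are forced. A \emph{Darboux function} is a function of the form
\begin{equation}\label{darb}
{\rm const}+\sum_{i=0}^3c_i\,\wp(x-x_0-\omega_i),
\end{equation}
where $\omega_0=0$ and $\omega_1,\omega_2,\omega_3$ are the half-periods. We call $c_0,\dots,c_3$ its coefficients. They may vanish.

\begin{thm}\label{main2}
Let $H$ be any operator of the form \eqref{H}.

$(i)$ If $H$ has infinitely many finite-gap levels, then after a rotation of coordinates
\begin{equation}\label{liouv}
\rho=\rho_1(x_1)+\rho_2(x_2),
\end{equation}
where $\rho_1,\rho_2$ are Darboux functions whose nonzero coefficients are positive integer multiples of one real number. Unless $\rho$ is constant, the finite-gap levels lie in an arithmetic progression.

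$(ii)$ If $\rho$ is constant and $H$ has two finite-gap levels, then $B=0$ and, after a rotation, $q=q_1(x_1)+q_2(x_2)$ with one-dimensional finite-gap potentials $q_1,q_2$. For such an operator all levels are finite-gap.
\end{thm}

In particular, the operators in $(ii)$ are the only ones with uncountably many finite-gap levels. For Laplace--Beltrami operators we obtain a complete list.

\begin{cor}\label{cor:LB}
The Fermi curves of $-\rho^{-1}\Delta$ have finite genus at infinitely many energies if and only if, after a rotation, $\rho$ has the form \eqref{liouv} with Darboux functions whose nonzero coefficients, taken together, have either at most one value, or exactly two values whose ratio is a positive rational number that is not a rational square.
\end{cor}

The proofs study the poles of the coefficients in $\C^2$. For a flat metric, trivial monodromy at all energies forces the poles onto straight lines, as shown by Berest and Veselov \cite{bv}. The potential \eqref{q} has its poles on the curve $\kappa s_1s_2=1$, which is a complex geodesic of the metric \eqref{rho}.

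\begin{rem}
For $B\neq0$ we use the definition $1^0$, $2^0$ and do not claim that it follows from finiteness of the genus. We also do not classify the potentials and magnetic fields that can accompany a non-flat metric in part $(i)$. Theorem \ref{main1} shows that separation of variables does not account for all of them.
\end{rem}

\section{Preliminaries}

We regard $z,w$ as coordinates on $\C^2$, so that $\R^2=\{w=\bar z\}$. We write $\p=\p_z$, $\bp=\p_w$, so that $\Delta=4\p\bp$. The lines $z={\rm const}$ and $w={\rm const}$ are called \emph{characteristic}. Each of them meets $\R^2$. Put
\begin{equation}\label{V}
4V=q+B-E\rho,\qquad 4V'=q-B-E\rho .
\end{equation}
Let $\nabla,\bar\nabla$ be obtained from $\p,\bp$ by replacing $\p_j$ with $\p_j-iA_j$. The equation $H\psi=E\psi$ is equivalent to $\nabla\bar\nabla\psi=V\psi$, and also to $\bar\nabla\nabla\psi=V'\psi$.

\subsection*{Fermi curves of finite genus}
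Let $A=0$. A Bloch solution can be written as $e^{\l z+\mu w}\varphi$, where $\varphi$ is periodic and
\begin{equation}\label{bloch}
(\p+\l)(\bp+\mu)\varphi=V\varphi .
\end{equation}
The description of $\F_E$ as two planes joined by handles is due to Krichever \cite{kr-spec}; see also \cite{fkt-book}. We prove the consequence that we need.

\begin{lm}\label{lm:fermi}
For $A=0$ the following conditions are equivalent:

$(a)$ $\F_E$ has finite genus;

$(b)$ there is a function $\mu(\l)$, holomorphic and vanishing at $\l=\infty$, such that \eqref{bloch} with $\mu=\mu(\l)$ has a nonzero periodic solution for all large $\l$;

$(c)$ $E$ is a finite-gap level.
\end{lm}

\begin{proof}
Assume $(c)$. The function $c_+$ is holomorphic in $z$, Bloch and nowhere zero, so it is a multiple of some $e^{cz}$. Near $P_+$ we therefore have $\chi(\g)=e^{(\l+c)\g}(1+O(\l^{-1}))$, which gives $(b)$.

For the other implications we describe $\F_E$ near infinity. Let $\Lambda^*$ be the lattice of those $b$ for which $e_b=\exp(bz-\bar bw)$ is periodic. The pairs $(\l,\mu)$ and $(\l+b,\mu-\bar b)$ define the same character, and the characters with $|\l+\bar\mu|\le{\rm const}$ form a compact set. Complex conjugation acts on $\F_E$ by $(\l,\mu)\mapsto(\bar\mu,\bar\l)$.

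The left side of \eqref{bloch} has the eigenvalues $(\l+b)(\mu-\bar b)$, and $|\l+b|+|\mu-\bar b|\ge|\l+\bar\mu|$. On $\F_E$ one of these eigenvalues has modulus at most $\max|V|$. Hence, outside a compact set and up to conjugation, we may assume that $\mu$ is small and $\l$ is large. Fix $\delta>0$ smaller than a tenth of the shortest vector of $\Lambda^*$.

On the perforated domain where $\l$ is large and ${\rm dist}(\l,\Lambda^*)>\delta/2$, the eigenvalues with $b\ne0$ exceed ${\rm const}\cdot|\l|$ in modulus. Eliminating these Fourier modes reduces \eqref{bloch} to an equation $\l\mu=O(1)$ with holomorphic right side. This part of $\F_E$ is thus a connected graph $G$: $\mu=\mu(\l)=O(\l^{-1})$. On $G$ the solution is unique up to a factor, and the solution with mean $1$ is $1+O(\l^{-1})$ in $L^2$.

In the bidisc $|\l+b|<2\delta$, $|\mu|<2\delta$ with $b$ large, we eliminate all modes except $e_0$ and $e_b$. Divide the two remaining equations by $\l$ and by $\mu-\bar b$. Their matrix is holomorphic and has the form
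\begin{equation}\label{mat}
\begin{pmatrix}X&\alpha\\ \beta&Y\end{pmatrix}
=\begin{pmatrix}\mu&0\\0&\l+b\end{pmatrix}+O(|b|^{-1}).
\end{equation}
By the Morse lemma, on the bidisc of radius $\delta$ its determinant equals $\mu'\l'-t_b$, in coordinates close to $(\mu,\l+b)$. If $t_b\ne0$, this piece of $\F_E$ is an annulus joining $G$ to the conjugate graph. If $t_b=0$, it consists of two discs meeting at a node, and one of them fills the hole of $G$ at $-b$. So each of $(a)$ and $(b)$ is equivalent to $t_b=0$ for all large $b$.

Assume this, and let us prove $(c)$. As $V$ is real, the map $\varphi\mapsto e_b\bar\varphi$ takes \eqref{bloch} at $(\l,\mu)$ to \eqref{bloch} at $(\bar\mu-b,\bar\l+\bar b)$. It interchanges $e_0$ and $e_b$. This involution preserves the bidisc, so it fixes the node. At the node, therefore, $Y=\bar X$ and $\beta=\bar\alpha$, and since the determinant vanishes, all four entries have the same modulus. The equation $\p_\mu(XY-\alpha\beta)=0$ gives $|Y|=O(|b|^{-1})|Y|$. Hence the whole matrix vanishes at the node.

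On the disc filling the hole, $Y$ has exactly one zero, and it is simple. So the kernel vector $(1,-\beta/Y)$ is holomorphic there, and the solution with mean $1$ extends holomorphically over all distant holes. By the maximum principle it is holomorphic at $\l=\infty$, with value $1$. By elliptic regularity the same holds in $C^\infty$.

The normalization of $\F_E$ is thus compactified by two points $P_\pm$. Each component contains one of them, because $(\C^*)^2$ contains no compact curves. The Bloch solution is therefore generically unique up to a factor. Normalized by $\psi(0,p)=1$, it is meromorphic in $p$ by the analytic Fredholm theorem, and it satisfies $1^0$ and $2^0$.
\end{proof}

\subsection*{Continuation to the complex domain}
For a meromorphic function $f$ on $\C^2$, let $\mathfrak m(t,f)$ be the mean of $\ln^+|f|$ over the sphere of radius $t$. Let $\mathcal S$ be the ring of meromorphic functions of finite order such that $\mathfrak m(t,f)=O(\ln t)$ for $t$ outside a set of finite measure.

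Vitter's lemma on the logarithmic derivative \cite{vit} implies that $\p f/f$ and $\bp f/f$ lie in $\mathcal S$ for every meromorphic $f\ne0$ of finite order. In particular $\mathcal S$ is closed under differentiation. An entire function in $\mathcal S$ is a polynomial, since $\ln^+|f|$ is subharmonic. Thus \emph{an entire $\Lambda$-periodic function in $\mathcal S$ is constant}.

Now let $A$ be arbitrary and let $E$ be a finite-gap level. The leading terms at $P_\pm$ give $\bar\nabla c_+=0$ and $\nabla c_-=0$. Put $\s=c_-/c_+$ and divide $\psi$ by $c_+$. We get
\begin{equation}\label{eq}
\s\p\s^{-1}\bp\,\psi=V\psi,\qquad V'=V-\p\bp\ln\s ,
\end{equation}
so that $B=2\p\bp\ln\s$. The expansions at $P_\pm$ become
\begin{equation}\label{waves}
\psi^+=e^{\l z}\Bigl(1+\sum_{s\ge1}\xi_s^+\l^{-s}\Bigr),\qquad
\psi^-=e^{\l w}\Bigl(\s+\sum_{s\ge1}\xi_s^-\l^{-s}\Bigr).
\end{equation}

\begin{lm}\label{lm:mero}
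The functions $\s$ and $\xi_s^\pm$ extend meromorphically to $\C^2$ and have a common entire denominator. The functions $V$ and $B$ extend to elements of $\mathcal S$ that are holomorphic near $\R^2$.
\end{lm}

For smooth spectral curves this follows from the theta-functional formulae of \cite{dkn}. In general we use a finiteness argument of the kind introduced by Pinkall and Sterling \cite{ps}.

\begin{proof}
We work with the function $\psi$ of $1^0$, $2^0$. Choose an effective divisor $D_0$ in $\G\setminus\{P_\pm\}$ that bounds its poles and has degree greater than $2g-2$ on each component, $g$ being the genus of the component. Let $D_1,D_2$ be disjoint generic effective divisors of degree $g$ on each component, and put $D=D_0+D_1+D_2$.

For $x\in\C^2$ let $\mathcal M_x$ be the space of meromorphic functions $f$ on $\G\setminus\{P_\pm\}$ with $(f)+D\ge0$ such that $e^{-\l z}f$ and $e^{-\l w}f$ are meromorphic at $P_+$ and $P_-$, respectively. Let $M_x$ be the subspace on which these two functions are holomorphic. By the Riemann--Roch theorem the spaces $M_x$ form a vector bundle of some rank $n$.

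For real $x$ let $W_x\subset\mathcal M_x$ be the span of all $x$-derivatives of $\psi(x,\cdot)$. By the equation it is spanned by $\psi$, $\p^j\psi$ and $\bp^j\psi$, $j\ge1$. Comparing orders at $P_\pm$, we find
\begin{equation}\label{WM}
W_x+M_x=\mathcal M_x,\qquad W_x\cap M_x=\C\,\psi(x,\cdot).
\end{equation}
So the quotients $\mathcal M_x/W_x$ form a smooth bundle of rank $n-1$, on which differentiation in $x$ induces a connection. Multiplication by the Bloch multipliers identifies the fibres at $x$ and $x+\g$, so the bundle descends to $\R^2/\Lambda$. On its sections $H-E$ acts as an elliptic operator, and so has a finite-dimensional kernel.

Let $\mathcal R$ be the ring of meromorphic functions on $\G$ with poles only at $P_\pm$. For $a\in\mathcal R$ the class of $a\psi$ lies in this kernel. Hence the space $\mathcal R_0$ of those $a$ for which $a\psi(x,\cdot)\in W_x$ for all $x$ has finite codimension. Differentiation gives $\mathcal R_0W_x\subset W_x$, so $\mathcal R_0$ is a subring. The annihilator $I$ of the $\mathcal R_0$-module $\mathcal R/\mathcal R_0$ is an ideal of $\mathcal R$ of finite codimension, and $I\psi(x,\cdot)\subset W_x$.

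It follows that $W_x$ is cut out in $\mathcal M_x$ by functionals $\ell$ that are finite linear combinations of Laurent coefficients at points of $\G\setminus\{P_\pm\}$. Such an $\ell$ annihilates $W_x$ exactly when the solution $\ell(\psi)$ vanishes to infinite order at $x$. By the strong unique continuation theorem \cite{ar} this means $\ell(\psi)\equiv0$, a condition independent of $x$. By \eqref{WM}, $\psi(x,\cdot)$ spans the common kernel in $M_x$ of a fixed set of functionals.

Let $\Psi_1,\Psi_2$ be the usual two-point Baker--Akhiezer functions with pole divisors $D_1,D_2$. On each component
$$
\Psi_i(x,p)=\frac{\theta(\mathsf A(p)+zU_++wU_-+Z_i)}{\theta(\mathsf A(p)+Z_i)}\,e^{z\Omega_+(p)+w\Omega_-(p)} .
$$
Here $\mathsf A$ is the Abel map, the denominator vanishes on $D_i$, and $\Omega_\pm$ is the normalized abelian integral with principal part $\l$ at $P_\pm$ and $b$-periods $2\pi iU_\pm$. It is zero on a component not containing $P_\pm$.

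The spaces $H^0(D_0+D_2)\Psi_1$ and $H^0(D_0+D_1)\Psi_2$ lie in $M_x$. They span it at $x=0$, because $\Psi_i(0,p)=1$ and $H^1(D_0)=0$. We thus obtain $n$ sections that form a basis of $M_x$ for generic $x$, and whose expansion coefficients at every point of $\G$ are entire functions of $x$ of order at most $2$.

By Cramer's rule, on a dense open subset of $\R^2$ the function $\psi(x,\cdot)$ is proportional to a nonzero combination of these sections with entire coefficients of finite order. Dividing by the leading coefficient at $P_+$ proves the first assertion. It also shows that $\s$, and $\psi/c_+$ at a generic point $p$, have finite order. By \eqref{eq}, $V$ and $B$ are differential polynomials in the logarithmic derivatives of these two functions, so they lie in $\mathcal S$.

Finally, a meromorphic function that agrees with a smooth one on a dense subset of $\R^2$ is holomorphic near $\R^2$. Indeed, at each real point its denominator divides its numerator as a formal power series, hence as a convergent one.
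\end{proof}

In particular, no polar curve of $V$ or $B$ is characteristic.

\subsection*{Laplace transformations near a pole}
Call a point of an analytic curve $C\subset\C^2$ \emph{ordinary} if near it $C$ is a graph $w=f(z)$ with $f'\ne0$. The \emph{adapted coordinates} at such a point are
$$
v=f^{-1}(w),\qquad r=z-v,\qquad y=z+v .
$$
When we use them, $\bp$ stands for $\p_v$, and $V,V',B,q,\rho$ are multiplied by $f'(v)$. Equations \eqref{eq} keep their form, $C$ is given by $r=0$, and $\p\bp=\p_y^2-\p_r^2$. Suppose $C$ is a line with real direction and $\nu$ is the signed distance to it. Then $r\mapsto-r$ is the orthogonal reflection in $C$, and a term $-r^{-2}$ in $V$ is the term $(2\nu)^{-2}$ in the original coordinates.

Call a pair $(\s,V)$ of meromorphic functions, $\s\ne0$, \emph{admissible} if \eqref{eq} has formal solutions \eqref{waves} whose coefficients are meromorphic with a common denominator. The function $V'$ is then defined by \eqref{eq}. Fix an irreducible non-characteristic curve $C$, and let $\ord$ denote the order along $C$. As in \cite[Section 3]{kr-inv}, we read off the possible multiplicities from the most singular terms of the linear equations.

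\begin{lm}\label{lm:type}
An admissible pair has a type $(a,b)\in\Z_{\ge0}^2$ along $C$ such that $\ord\s=b-a$ and
\begin{equation}\label{type}
V=-\frac{a(b+1)}{r^2}+O(1),\qquad V'=-\frac{(a+1)b}{r^2}+O(1).
\end{equation}
Put $N=a+b+1$ and $m_n=n(N-n)$. There are meromorphic functions $V_0,\dots,V_N$ with $V_a=V$, $V_{a+1}=V'$ such that
\begin{equation}\label{chain}
\begin{gathered}
V_{n+1}-2V_n+V_{n-1}=-\p\bp\ln V_n\quad(0<n<N),\\
V_n=-m_nr^{-2}+O(1),\qquad V_0,V_N=O(r^{N-1}).
\end{gathered}
\end{equation}
\end{lm}

\begin{proof}
Let $d=\ord\s$, and let $j_\pm$ be the least order of a coefficient of $\psi^\pm$. Then $j_+\le0$ and $j_-\le d$. For a coefficient $\xi$ of this least order $j$, the equation gives $(\s\p\s^{-1}\bp-V)\xi=O(r^{j-1})$. Hence $V=-j(j-1-d)r^{-2}+O(r^{-1})$ for both $j=j_+$ and $j=j_-$. Since $j_++j_-<d+1$, the two orders are equal. Call their value $-a$ and put $b=a+d$. Then $a,b\ge0$. The function $V=\bp\xi_1^+$ has no residue in $v$, and $\p\bp\ln\s=dr^{-2}+O(1)$. This proves \eqref{type}.

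We now apply the classical Laplace transformations (see \cite{nv}). If $V'\ne0$, then $\psi\mapsto\s\p(\s^{-1}\psi)$ takes solutions for $(\s,V)$ to solutions for $(\s V',V')$. If $V\neq0$, then $\psi\mapsto V^{-1}\bp\psi$ takes them to solutions for $(\s/V,\,V+\p\bp\ln(\s/V))$, a pair whose function $V'$ equals $V$. Up to powers of $\l$, both maps preserve the form \eqref{waves}. So they preserve admissibility.

By \eqref{type}, the first map changes the type $(a,b)$ to $(a+1,b-1)$ if $b>0$. The second changes it to $(a-1,b+1)$ if $a>0$. Iterating, we get admissible pairs $(\s_n,V_n)$ of types $(n,N-1-n)$ for $0\le n<N$, with $V_n'=V_{n+1}$ and $\s_n=\s_{n-1}V_n$. This gives everything except the estimates for $V_0$ and $V_N$.

Both of these functions are regular along $C$. If $V_N\ne0$, the admissible pair $(\s_{N-1}V_N,V_N)$ therefore has a type $(0,b')$, and $\ord V_N-(N-1)=b'\ge0$. If $V_0\ne0$, the second map applied to $(\s_0,V_0)$ gives a pair of type $(a',0)$, and $N-1-\ord V_0=-a'\le0$.
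\end{proof}

\begin{lm}\label{lm:compare}
Let $V_n$ and $\widetilde V_n$ satisfy \eqref{chain} with the same $N$. Suppose that $2\le j\le N$ and $\ln(V_n/\widetilde V_n)=c_n(y)r^j+O(r^{j+1})$ for $0<n<N$. Then $c_n$ is a polynomial in $n$ of degree at most $j-2$, and $c_{N-n}=(-1)^jc_n$. Consequently, every solution of \eqref{chain} satisfies
\begin{equation}\label{sym}
V_n(r,y)-V_{N-n}(-r,y)=O(r^{N-1}).
\end{equation}
\end{lm}

\begin{proof}
Subtract the two systems and take the coefficient of $r^{j-2}$. The end terms do not contribute, in agreement with $m_0=m_N=0$, and
$$
m_{n+1}c_{n+1}-2m_nc_n+m_{n-1}c_{n-1}=-j(j-1)c_n .
$$
Functions on $\{1,\dots,N-1\}$ are polynomials of degree at most $N-2$. The operator on the left maps $n^i$ to $-(i+2)(i+1)n^i$ plus lower terms, and it commutes with $n\mapsto N-n$. Its spectrum is simple, so the eigenvector in question has degree $j-2$ and parity $(-1)^j$.

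Now take $\widetilde V_n(r,y)=V_{N-n}(-r,y)$. The logarithms are $O(r^2)$, and they change sign under $(n,r)\mapsto(N-n,-r)$. Hence $c_{N-n}=-(-1)^jc_n$, and the coefficients vanish successively for $j=2,\dots,N$.
\end{proof}

We say that $V$ is \emph{quasi-invariant} along $C$ if, for some integer $m\ge0$,
\begin{equation}\label{qi}
V=-m(m+1)r^{-2}+O(1),\qquad V(r,y)-V(-r,y)=O(r^{2m+1}).
\end{equation}
For straight lines this is the trivial monodromy condition of \cite{dg,cfv}. Since $B=2(b-a)r^{-2}+O(1)$, we have $a=b$ when $B=0$, and \eqref{sym} gives the following.

\begin{cor}\label{cor:qi}
If $B=0$ and $E$ is a finite-gap level, then $V$ is quasi-invariant along each of its polar curves.
\end{cor}

\section{Proof of Theorem \ref{main1}}

In this section $A=0$ and $L=\p\bp-V$. We first prove a converse of Corollary \ref{cor:qi} for abelian functions. Its one-dimensional prototype is the theorem of Gesztesy and Weikard \cite{gw}. We use the method of Krichever \cite{kr-schot,kr-prym}, in which a wave solution is continued term by term and a condition on the polar divisor removes the residues.

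Let $V$ satisfy \eqref{qi} with $m\ge1$ near an ordinary point of its polar set. Consider formal series $e^{\l z}\sum_{s\ge s_0}f_s\l^{-s}$ in which the germs $r^mf_s$ are holomorphic. Write $e^{\l z}=e^{\l y/2}e^{\l r/2}$ and expand in $r$. Let $\mathcal Q$ be the space of those series in which the powers $r^{1-m},r^{3-m},\dots,r^{m-1}$ are absent.

\begin{lm}\label{lm:Q}
The space $\mathcal Q$ is invariant under $L$. The leading coefficient $f_{s_0}$ of any element of $\mathcal Q$ is holomorphic, and every holomorphic germ occurs as a leading coefficient.
\end{lm}

\begin{proof}
An element of $\mathcal Q$ is the sum of $r^{-m}$ times an even series in $r$ and $r^{m+1}$ times an even series. The operator $\p_r^2-m(m+1)r^{-2}$ annihilates $r^{-m}$ and $r^{m+1}$, so it preserves both kinds of series. So do $\p_y^2$ and the regular even part of $V$. The odd part of $V$ maps each kind to the other. Hence $L\mathcal Q\subset\mathcal Q$.

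Let $s_0=0$, $f_s=\sum_if_{s,i}(y)r^i$ and $X=\l r$. The series equals
$$
e^{\l y/2}\sum_j\l^{-j}e^{X/2}F_j(X),\qquad F_j=\sum_{i=-m}^jf_{j-i,i}X^i .
$$
It lies in $\mathcal Q$ if and only if each polynomial $G=X^mF_j$ satisfies the $m$ linear conditions
\begin{equation}\label{pade}
e^{X/2}G(X)-e^{-X/2}G(-X)=O(X^{2m+1}).
\end{equation}
If $\deg G<m$, the left side is annihilated by $(\p_X^2-1/4)^m$. Then \eqref{pade} forces it to vanish, so $G=0$. For $j<0$ this gives $F_j=0$, and so $f_0$ is holomorphic.

It also shows that \eqref{pade} can always be solved for the coefficients of $X^{-m},\dots,X^{-1}$ in $F_j$. Given a holomorphic $f_0$, take $F_j=f_{0,j}X^j$ for $j\ge m$, and add such a polar part for $0\le j<m$.
\end{proof}

By a theta function of a lattice $\widehat\Lambda\subset\C^2$ we mean an entire function $T\ne0$ with
\begin{equation}\label{theta}
T(x+\omega)=e^{\pi h(x,\omega)+c_\omega}T(x),\qquad\omega\in\widehat\Lambda,
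\end{equation}
where $h$ is a positive definite Hermitian form.

\begin{lm}\label{lm:suff}
Suppose that $V$ extends to a $\widehat\Lambda$-periodic meromorphic function whose poles lie in the zero set of a theta function $T$ without real zeros. If $V$ is quasi-invariant along each of its polar curves, then $\F_E$ has finite genus.
\end{lm}

\begin{proof}
Put $\e=\l^{-1}$ and write \eqref{bloch} as
\begin{equation}\label{formal}
(1+\e\p)(\bp+\mu)\varphi=\e V\varphi .
\end{equation}
On $\R^2$ it has a formal solution $\varphi=1+\sum_{s\ge1}\varphi_s\e^s$, $\mu=\sum_{s\ge1}\mu_s\e^s$ with $\Lambda$-periodic real analytic $\varphi_s$. Indeed, at each step $\bp\varphi_s+\mu_s$ is prescribed, and we take $\mu_s$ to be its mean. For this $\mu$ the periodic solution $\varphi$ is unique up to a scalar series. Write $e^{\mu w}\varphi=\sum\xi_s\e^s$, so that
\begin{equation}\label{rec}
\bp\xi_{s+1}=-L\xi_s,\qquad\xi_0=1 .
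\end{equation}

Let $\Sigma$ be the polar set of $V$. It contains no characteristic line, so its non-ordinary points form a discrete set. We prove by induction on $n$ that $\xi_0,\dots,\xi_n$ extend holomorphically to $\C^2\setminus\Sigma$, and that at each ordinary point they are the first coefficients of a series $e^{\l z}\sum_{s\ge0}f_s\l^{-s}\in\mathcal Q$. For $n=0$ this is Lemma \ref{lm:Q}.

Assume it for $n$ and apply $L$ to the series. By \eqref{rec} the result starts with the coefficient $g=\bp f_{n+1}+L\xi_n$, which is holomorphic by Lemma \ref{lm:Q}. Hence $L\xi_n\,dw$ has no residues at ordinary points. Its periods therefore vanish on all but countably many lines $z={\rm const}$, and by continuity on all of them. Integrating \eqref{rec} along each such line from its real point, we extend $\xi_{n+1}$ to a single-valued holomorphic function on $\C^2\setminus\Sigma$.

At an ordinary point $\bp(\xi_{n+1}-f_{n+1})=-g$, so $\xi_{n+1}-f_{n+1}$ is holomorphic. Adding an element of $\mathcal Q$ with this leading coefficient completes the step. Replace $T$ by a suitable power. Then all $T\xi_s$ are holomorphic outside a discrete set, so they are entire, and so are all $T\varphi_s$.

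For $\omega\in\widehat\Lambda$ the series $\varphi(x+\omega)$ is again a $\Lambda$-periodic solution of \eqref{formal}, regular on $\R^2$. Hence $\varphi(x+\omega)=e^{\beta(\omega)}\varphi(x)$, where $\beta:\widehat\Lambda\to\e\C[[\e]]$ is additive. Split $\beta$ into its linear and antilinear parts, $\beta(\omega)=l(\omega)+\pi h(u,\omega)$. The covector $l$ and the vector $u$ are formal series without constant terms. Then
\begin{equation}\label{ansatz}
\varphi(x)=e^{l(x)}\,\frac{\Theta(x+u)}{T(x)},
\end{equation}
where $\Theta=T+O(\e)$ has coefficients in the finite-dimensional space of entire solutions of \eqref{theta}.

Substitute \eqref{ansatz} into \eqref{formal} and into $\varphi(x+\g)=\varphi(x)$, for all real $x$ and all $\g\in\Lambda$. This gives a system of holomorphic equations in $\e$ and the finitely many unknowns $\mu,l,u,\Theta$. Its ideal is finitely generated, and it has a formal solution in $\e$. By Artin's theorem \cite{art}, such a system has a convergent solution with the same constant terms. This is condition $(b)$ of Lemma \ref{lm:fermi}.
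\end{proof}

We turn to the operator \eqref{rho}, \eqref{q}. Put $\tau=1-\kappa s_1s_2$. On $\R^2$ both $\rho$ and $\tau$ are positive, so the coefficients are real analytic. Since $\p_j^2\ln s_j=k^2s_j^2-s_j^{-2}$, the function $q$ is regular along the lines $s_j=\infty$. The polar curves of $4V=q-E\rho$ are therefore among the components of $\tau=0$ and the lines $k^2s_j^2=1$. No component of $\tau=0$ is characteristic or parallel to a coordinate axis.

\begin{lm}\label{lm:curve}
For every $E$ the function $V$ satisfies \eqref{qi} with $m=1$ along each component $C$ of $\tau=0$.
\end{lm}

\begin{proof}
It is enough to work near a generic point of $C$, where the $s_j$ and $s_j'$ are finite and nonzero. Put $P(s)=(1-s^2)(1-k^2s^2)$, so that $(s_j')^2=P(s_j)$. For a polynomial $R$ put
$$
\rho_R=\frac{R(s_1)}{P(s_1)}+\frac{R(s_2)}{P(s_2)} .
$$
Then $\rho=\rho_R$ for $R=(1-s^2)(1-\kappa^2s^2)$.

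Consider $\psi_0=\sqrt{s_1's_2'}/\tau$. Since $s_j''\,\p_j\tau=s_j'\,\p_j^2\tau$, we have
\begin{align*}
\frac{\p_j^2\psi_0}{\psi_0}+2\p_j^2\ln\tau
&=\frac{s_j'''}{2s_j'}-\frac{(s_j'')^2}{4(s_j')^2}\\
&=2k^2s_j^2-\frac{1+k^2}2-\frac{(1-k^2)^2s_j^2}{4P(s_j)} .
\end{align*}
Hence $\p\bp\psi_0=U\psi_0$, where $4U=q-\frac14(1-k^2)^2\rho_{s^2}$. In adapted coordinates write
$$
U=-2r^{-2}+U_0+U_1r+\cdots,\qquad \psi_0=g_{-1}r^{-1}+g_0+\cdots,\quad g_{-1}\ne0 .
$$
The coefficient of $r^{-2}$ in the equation gives $g_0=0$. The coefficient of $r^0$ then gives $U_1g_{-1}=0$. So $U$ satisfies \eqref{qi} with $m=1$.

It remains to show that, in adapted coordinates, $\rho_R$ has no term linear in $r$ for $R=s^2$ and for $R=(1-s^2)(1-\kappa^2s^2)$. Both polynomials satisfy $\kappa^2s^4R(1/(\kappa s))=R(s)$. We can therefore choose the square roots so that
$$
s_2\sqrt{R(s_1)}+s_1\sqrt{R(s_2)}=0\quad\text{on } C .
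$$
Define $S$ locally by $\p_jS=\sqrt{R(s_j)}/s_j'$. Then $\rho_R=4\,\p S\,\bp S$, and the last equation says that the gradient of $S$ is tangent to $C$. Both statements are conformally invariant. In adapted coordinates they read $\rho_R=4(S_y^2-S_r^2)$ and $S_r|_{r=0}=0$. Thus $\p_r\rho_R=8(S_yS_{ry}-S_rS_{rr})$ vanishes at $r=0$.
\end{proof}

Now let $x_j=x_0$ be a line on which $k^2s_j^2=1$. Since $s_j'(x_0)=0$, the function $s_j$ is even in $x_j-x_0$, and so is $V$. The function $q$ is regular along this line, while
$$
\rho=-\frac{k^2-\kappa^2}{k^2(1-k^2)}\,(x_j-x_0)^{-2}+O(1).
$$
So $V$ is quasi-invariant along the line exactly when \eqref{Em} holds. By Lemma \ref{lm:fermi} and Corollary \ref{cor:qi}, this condition is necessary for $\F_E$ to have finite genus.

For sufficiency write $\sn=\vartheta_1/\vartheta_0$, a quotient of theta functions of its period lattice without common zeros. Apply Lemma \ref{lm:suff} with
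$$
T=\bigl(\vartheta_0(x_1)\vartheta_0(x_2)-\kappa\vartheta_1(x_1)\vartheta_1(x_2)\bigr)
\prod_{j=1,2}\bigl(\vartheta_0^2(x_j)-k^2\vartheta_1^2(x_j)\bigr).
$$

Finally, if $H$ were separable, all polar curves of $\rho$ and $q$ would be parallel to the separating axes. The poles of $\rho$ show that these are the original axes. But $q$ has poles along $\tau=0$. The theorem is proved.

\section{Proof of Theorem \ref{main2}}

In both parts of the theorem there are at least two finite-gap levels. By Lemma \ref{lm:mero} and \eqref{V}, the functions $\rho,q,B$ therefore belong to $\mathcal S$ and are holomorphic near $\R^2$. The first step is a two-dimensional form of the argument of \cite{ves}: trivial monodromy of unbounded multiplicity gives an exact symmetry.

\begin{lm}\label{lm:mirror}
Let $H$ have infinitely many finite-gap levels, and let $C$ be a polar curve of $\rho$. In adapted coordinates $\rho$ is even in $r$, and $\rho=4c\,r^{-2}+O(1)$ with a real constant $c\ne0$. For any finite-gap levels $E,E'$ we have $c(E-E')\in\Z$, and $cE>0$ for all but finitely many of them.
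\end{lm}

\begin{proof}
Apply Lemma \ref{lm:type} at each finite-gap level. By \eqref{V} and \eqref{type}, $\rho$ has the stated principal part, the difference $d=b-a$ does not depend on $E$, and $a(b+1)=cE+{\rm const}$. This is a nonnegative integer, which proves the assertions on $c$. It also shows that $a\to\infty$ along any infinite sequence of finite-gap levels.

For each fixed integer $j$ we have $r^2V_{a+j}/E\to-r^2\rho/4$ along this sequence, uniformly near a generic point of $C$. For $j=0,1$ this is \eqref{V}. For the other $j$ it follows inductively from \eqref{chain}, because $r^2\p\bp\ln V_n$ stays bounded when $r^2V_n/E$ converges to a non-vanishing function. Now take $n=a$ in \eqref{sym}, so that $N-n=a+d+1$. Dividing by $E$ and passing to the limit, we get $\rho(r,y)=\rho(-r,y)$.
\end{proof}

\begin{lm}\label{lm:straight}
Under the same assumptions, $C$ is a straight line.
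\end{lm}

\begin{proof}
Let $w=f(z)$ be a germ of $C$ at an ordinary point. Lemma \ref{lm:mirror} says that
\begin{equation}\label{refl}
\rho(z,f(t))f'(t)=\rho(t,f(z))f'(z)
\end{equation}
for $z,t$ in a small disc. On the disjoint union $\C_z\sqcup\C_w$ of the two coordinate lines define meromorphic differentials
$$
\alpha_t=\rho(z,f(t))f'(t)\,dz\ \text{ on }\C_z,\qquad
\alpha_t=\rho(t,w)\,dw\ \text{ on }\C_w .
$$
Every characteristic line contains a real point, where $\rho$ is holomorphic and positive. So at any given point $\alpha_t$ is regular and nonzero for generic $t$.

Call two points equivalent if a local biholomorphism taking one to the other preserves all $\alpha_t$. Near any two given points use the coordinate $\int\alpha_{t_0}$, with $t_0$ generic. Such maps are then translations, and the permitted shifts form an analytic set. This set is discrete. Otherwise $\alpha_t/\alpha_{t_0}$ would depend only on $t$, and $\rho$ would be the product of a function of $z$ and a function of $w$, with no pole along $C$.

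The quotient is therefore a Hausdorff Riemann surface $X$. The projection $\pi$ onto it is a local biholomorphism, and the $\alpha_t$ descend to meromorphic differentials on $X$. By \eqref{refl}, $z$ is equivalent to $f(z)$. Hence $X=S\cup S'$ is connected, where $S=\pi(\C_z)$ and $S'=\pi(\C_w)$.

We claim that $S=\C_z/\Lambda_0$ for a discrete group $\Lambda_0$ of translations. A local map of $\C_z$ that preserves all $\alpha_t$ preserves $\rho(z,w)dz$ for every $w$. So the equivalence on $\C_z$ is invariant under $\Lambda$, and $\Lambda$ acts on $S$. Being an image of $\C$, the surface $S$ has universal cover $\C$ or $\mathbb P^1$. The lift $\tilde\pi$ of $\pi|_{\C_z}$ to this cover changes by M\"obius transformations under $\Lambda$. Its Schwarzian derivative is entire and periodic, hence constant. Thus $\tilde\pi$ is a M\"obius function of $z$ or of $e^{\eta z}$, $\eta\ne0$.

Such a function omits a value, so the cover is $\C$, and $\tilde\pi$ is affine in $z$ or in an exponential $e^{\eta z}$. In the second case the deck group is nontrivial, because $\pi$ maps $\C_z$ onto $S$. This discrete group of translations is invariant under multiplication by all $e^{\eta\g}$, $\g\in\Lambda$. Hence $|e^{\eta\g}|=1$ for all $\g$, which is impossible. This proves the claim. By complex conjugation $S'=\C_w/\overline{\Lambda_0}$.

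If $S=S'$, then $f$ covers an isomorphism $\C/\Lambda_0\to\C/\overline{\Lambda_0}$, so it is affine and we are done. Otherwise, interchanging $z$ and $w$ if necessary, we have $S\ne X$. Then $S$ is not compact. A coordinate $F=z$ or $F=e^{\eta z}$ identifies it with $\C$ or $\C^*$, and $G=w$ or $G=e^{\bar\eta w}$ does the same for $S'$. A connected Riemann surface containing $\C$ or $\C^*$ as an open subset is obtained from it by filling punctures. So $X\subset\mathbb P^1$, and $F=M(G)$ on $X$ for a M\"obius map $M$.

The function $\rho$ descends to $S\times S'$. It has poles along the irreducible curve $F=M(G)$ and along all its $\Lambda$-translates. Fix a generic $w=f(t)$.

If $\Lambda_0=0$, then $X=\mathbb P^1$ and $M(\infty)\ne\infty$. The differential $\alpha_t$ has poles at the infinitely many points $z=M(w+\bar\g)-\g$, $\g\in\Lambda$. This is impossible on $\mathbb P^1$.

If $\Lambda_0\ne0$, choose the sign of $\eta$ so that $X$ contains the point $F=0$. Then $M(G_0)=0$ for some $G_0\in\C^*$. Choose $\g$ so that $u=e^{\eta\g}$ has $|u|>1$. The differential $\alpha_t$ has poles at $F_n=u^{-n}M(\bar u^nG)$, $n\ge1$. These points form a bounded sequence. They are distinct for generic $G$, since as functions of $G$ they have different zeros. This is again impossible, because $\alpha_t$ is meromorphic on the whole $F$-plane.
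\end{proof}

The next lemma combines the first locus equation of \cite{cfv} with reality and smoothness.

\begin{lm}\label{lm:lines}
Let $W\in\mathcal S$ be $\Lambda$-periodic, holomorphic near $\R^2$ and real on $\R^2$. Suppose that each of its polar curves is a line, along which
$$
W=c\,\nu^{-2}+W_0+O(\nu^2).
$$
Here $\nu$ is the signed distance to the line, $c>0$ is a constant, and $W_0$ does not depend on $\nu$. Then after a rotation $W=W_1(x_1)+W_2(x_2)$, where each $W_j$ is meromorphic, has a real period, and is constant if it has no poles.
\end{lm}

\begin{proof}
A complex line whose direction is not real meets $\R^2$. So all polar lines have real directions. Their images under $x\mapsto{\rm Im}\,x$ are real lines, which we call traces. By periodicity the arrangement of traces is locally finite. It avoids the origin, and by reality it is symmetric about the origin.

Suppose that a polar line $\ell$ meets other polar lines at a point $p$, at oriented angles $\theta_j\in(0,\pi)$. Near $p$ the function $W$ differs from the sum of the principal parts by a holomorphic function. The term of $W$ linear in the distance to $\ell$ vanishes, and its third order pole at $p$ gives
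\begin{equation}\label{locus}
\sum_jc_j\,\frac{\cos\theta_j}{\sin^3\theta_j}=0 .
\end{equation}

Suppose that a chamber of the arrangement has an angle $\ge\pi/2$ at a vertex. Let $\ell$ be a polar line over one side of this angle. With a suitable orientation, all other traces through the vertex make angles in $(0,\pi/2]$ with that side. A polar line over any of them meets $\ell$ at a point lying over the vertex. At that point all terms of \eqref{locus} are nonnegative, so they vanish. Hence exactly two traces pass through the vertex, and they are orthogonal. In particular no chamber has an obtuse angle.

The chamber of the origin is convex and centrally symmetric, so it is the plane, a strip or a rectangle. Rotate the coordinates so that it is a product of intervals. Let a chamber $K'$ share a side with a chamber that is a product of intervals. Then $K'$ has right angles at the endpoints of that side, if there are any. Having no obtuse angles, $K'$ is a half-plane, a strip, a quadrant, a half-strip or a rectangle, and is again a product of intervals. This property therefore spreads to all chambers, and all polar lines are parallel to the axes.

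It follows that $\p_1\p_2W$ is an entire periodic function in $\mathcal S$. It is constant and has mean zero, so $W=W_1(x_1)+W_2(x_2)$. For $\g\in\Lambda$ the difference $W_j(x_j+\g_j)-W_j(x_j)$ is constant, and it vanishes because $W_j$ is bounded on $\R$. If $W_j$ has no poles, then $\p_jW$ is entire and vanishes by the same argument.
\end{proof}

\subsection*{Proof of part $(i)$}
By Lemmas \ref{lm:mirror} and \ref{lm:straight} the polar curves of $\rho$ are lines, and $\rho$ is invariant under the reflection in each of them. The principal parts are $-c\,\nu^{-2}$, where the constants $c$ have a common sign and lie in $(E-E')^{-1}\Z$. Lemma \ref{lm:lines}, applied to $\rho$ or $-\rho$, gives \eqref{liouv}.

A non-constant $\rho_j$ has a pole $x_0\notin\R$, and it is even about each of its poles. If $x_0'$ is another pole, then $2(x_0'-x_0)$ is a period. The choice $x_0'=\bar x_0$ gives an imaginary period, so $\rho_j$ is elliptic. Its poles differ from $x_0$ by half-periods, so it has the form \eqref{darb}. Finally, if $\rho$ is not constant then it has a pole, and the finite-gap levels lie in $E+c^{-1}\Z$.

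\subsection*{Proof of part $(ii)$}
Let $C$ be a polar curve of $q$ or $B$. By \eqref{type} the two levels have the same type $(a,b)$ along $C$, and $N\ge2$. Let $V_n$ and $\widetilde V_n$ be the two chains \eqref{chain}. In adapted coordinates
\begin{equation}\label{diff}
V_a-\widetilde V_a=V_{a+1}-\widetilde V_{a+1}={\rm const}\cdot f'(v)\neq0 .
\end{equation}
The end terms of both chains vanish on $C$, so $0<a<a+1<N$. Lemma \ref{lm:compare} with $j=2$ shows that $(V_n-\widetilde V_n)/m_n$, restricted to $C$, does not depend on $n$. Hence $m_a=m_{a+1}$, that is, $a=b$. Thus $B$ has no poles. It is constant and has mean zero, so $B=0$, and after a gauge transformation $A=0$.

By Corollary \ref{cor:qi} the difference \eqref{diff} has no term linear in $r$. So $f''=0$ and $C$ is a line. Lemma \ref{lm:lines} now gives $q=q_1(x_1)+q_2(x_2)$.

The operator $-\p_1^2+q_1$ commutes with $H$ and with the lattice translations. The Bloch solution $e^{\l z}(1+O(\l^{-1}))$ constructed in Lemma \ref{lm:fermi} is generically unique. So it is an eigenfunction of this operator, with eigenvalue $-\l^2+O(1)$ meromorphic at infinity. Each large eigenvalue is taken at two values of $\l$, and these give two independent Bloch functions of $x_1$. At an endpoint of an open gap there is only one. Hence $q_1$ is finite-gap, and by symmetry so is $q_2$.

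Conversely, a periodic finite-gap operator $-\p_j^2+q_j$ has Bloch functions with Floquet exponent $p_j$ and eigenvalue $-p_j^2+h_j(1/p_j)$, where $h_j$ is holomorphic at $0$. Take the product of two such functions with $p_1=\l+\mu$ and $p_2=i(\l-\mu)$. It has energy $E$ if $4\l\mu=h_1+h_2-E\rho$. This equation has a solution $\mu(\l)$ as in condition $(b)$ of Lemma \ref{lm:fermi}. The theorem is proved.

\subsection*{Proof of Corollary \ref{cor:LB}}
By Lemma \ref{lm:fermi} and Theorem \ref{main2} we may assume that $\rho$ is a sum \eqref{liouv} of Darboux functions. A Darboux function is even about each of its poles. We apply Corollary \ref{cor:qi} and Lemma \ref{lm:suff}, taking for $T$ a product of theta functions of $x_1$ and of $x_2$ without real zeros. They show that $\F_E$ has finite genus exactly when, for each coefficient $c$ of $\rho_1$ and $\rho_2$, the number $1-4Ec$ is the square of an odd integer.

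If the nonzero coefficients have at most one value, there are infinitely many such $E$. Suppose that they have two values $c,c'$. A solution $E\ne0$ exists only if $c'/c=n'/n$ with positive integers $n\ne n'$. The solutions then correspond to pairs of odd positive integers with
$$
nN'^2-n'N^2=n-n' .
$$
If $nn'$ is a square, the left side factors over $\mathbb Q$, and there are finitely many pairs. Otherwise each of the infinitely many positive solutions of Pell's equation $\alpha^2-4nn'\beta^2=1$ gives the pair $N=\alpha+2n\beta$, $N'=\alpha+2n'\beta$.

Suppose, finally, that there are three distinct nonzero values $c,c',c''$. As before, their ratios must be rational. Each solution gives an integer point, with $t=-Ec$, on the smooth cubic
$$
Y^2=(1+4t)(1+4tc'/c)(1+4tc''/c).
$$
By Siegel's theorem \cite{sie} an affine curve of genus one over $\mathbb Q$ has finitely many integer points. The corollary is proved.

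\end{document}
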